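\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question-A}{Question A}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[The zero-one law for Gaussian zeros]{The Kolmogorov Zero-One Law for Zeros of Gaussian Analytic Functions and its Failure at Low Intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero set of the planar Gaussian analytic function is proved to have trivial tail $\sigma$-algebra (cf. Theorem~\ref{thm-plane}). The same is proved for the hyperbolic Gaussian analytic function of every intensity $L>1$ (cf. Theorem~\ref{thm-disc}). For $L<1/2$, on the contrary, a Patterson-Sullivan limit of the Poincar\'e series of the zeros is a non-constant tail variable (cf. Theorem~\ref{thm-fail}). The zero-one law was known in the determinantal case $L=1$, and the range $1/2\le L<1$ is left open. The proofs interpolate a polynomial from its values at the zeros, and thereby imitate a Cameron-Martin shift by moving finitely many zeros.
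\end{abstract}

\maketitle

\section{Introduction}

A point process obeys the Kolmogorov zero-one law if every event that ignores the particles in each compact set has probability $0$ or $1$. For determinantal processes with Hermitian kernels, Lyons \cite{Lyons} proved this law in the discrete setting and conjectured it in general. The conjecture was proved by Osada and Osada \cite{OO}, by Lyons \cite{Lyons-tail} and by Bufetov, Qiu and Shamov \cite{BQS}. This paper treats the same problem for the other classical family of repelling particles, the {\it zeros of Gaussian analytic functions}.

Our starting point at low intensity is the Patterson-Sullivan interpolation of Bufetov and Qiu \cite{BQ} (cf. Patterson \cite{Pat} and Sullivan \cite{Sul}). They recover a holomorphic function from its values on a random subset of hyperbolic space by a radially weighted sum. The sum need not converge absolutely, and it is controlled by second moments, one annulus at a time. A similar estimate appears in our proof of the zero-one law on the disk. We obtain
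\begin{itemize}
\item the zero-one law for the zeros of the planar Gaussian analytic function (cf. Theorem~\ref{thm-plane});
\item the zero-one law for the zeros of the hyperbolic Gaussian analytic function of intensity $L>1$ (cf. Theorem~\ref{thm-disc});
\item a Patterson-Sullivan formula for non-constant tail variables when $L<1/2$ (cf. Theorem~\ref{thm-fail}).
\end{itemize}

\subsection{The tail problem}
Let $(a_n)_{n\ge0}$ be independent standard complex Gaussian variables and let $f=\sum_n a_ne_n$. In the {\it planar} case, $f$ is defined on $\Omega=\C$ and $e_n(z)=z^n/\sqrt{n!}$. In the {\it hyperbolic} case of intensity $L>0$, it is defined on the unit disk $\Omega=\D$ and
\[
e_n(z)=\sigma_nz^n,\qquad \sigma_n^2=\frac{L(L+1)\cdots(L+n-1)}{n!}.
\]
The law of the zero set $X$ of $f$ is invariant under Euclidean, respectively hyperbolic, isometries \cite{HKPV,ST}. The {\it tail $\sigma$-algebra} is the intersection, over all compact $D\subset\Omega$, of the $\sigma$-algebras generated by $X\setminus D$.

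\begin{question-A}
Is the tail $\sigma$-algebra of $X$ trivial?
\end{question-A}

For $L=1$ the process $X$ is determinantal, by a theorem of Peres and Vir\'ag \cite{PV}, and the answer is therefore yes. We know of no earlier proof of tail triviality in the plane or for any other $L$.

Kolmogorov's theorem for the sequence $(a_n)$ does not apply, since a change of $a_0$ displaces every zero. The clustering of correlation functions proved by Nazarov and Sodin \cite{NS} concerns finitely many points, whereas Question~A allows one to observe infinitely many points with infinite precision. Such an observation does carry information: Ghosh and Peres \cite{GP} showed that the planar zeros outside a disk determine the number and the sum of the zeros inside. For general stationary processes, the outside may determine the inside completely, and Bj\"orklund \cite{Bj} shows that this is even the generic behaviour.

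\subsection{The zero-one law}

\begin{theorem}\label{thm-plane}
The zero set of the planar Gaussian analytic function has trivial tail $\sigma$-algebra.
\end{theorem}

\begin{theorem}\label{thm-disc}
For every $L>1$, the zero set of the hyperbolic Gaussian analytic function of intensity $L$ has trivial tail $\sigma$-algebra.
\end{theorem}

\begin{remark}
Equivalently, by reverse martingale convergence, $\E[\Psi(X)\mid X\setminus D_j]\to\E\Psi(X)$ almost surely and in $L^1$, for every integrable $\Psi$ and every compact exhaustion $(D_j)$ of $\Omega$.
\end{remark}

\subsection{Failure of the zero-one law at low intensity}
Write $dA=\pi^{-1}dx\,dy$. On the disk, set
\[
d\mu(z)=\frac{dA(z)}{(1-|z|^2)^2},\qquad b_w(z)=\frac{z-w}{1-\bar wz},\qquad k(z,w)=1-|b_w(z)|^2 .
\]
Thus $k=\cosh^{-2}(d_\D/2)\asymp e^{-d_\D}$, where $d_\D$ is the Poincar\'e distance. The law of $f$ is preserved by the operators
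\[
(U_wf)(z)=\frac{(1-|w|^2)^{L/2}}{(1+\bar wz)^L}\,f\big(b_w^{-1}(z)\big),\qquad w\in\D .
\]
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The {\it centred Poincar\'e series} of $X$ is
\begin{equation}\label{def-P}
\mathcal P_X(s,z)=\lim_{\delta\to0}\,(\Sigma_\delta-\E\Sigma_\delta),\qquad
\Sigma_\delta=\sum_{w\in X}\chi\Big(\frac{k(z,w)}{\delta}\Big)k(z,w)^s .
\end{equation}

\begin{theorem}\label{thm-fail}
Let $0<L<1/2$ and $z\in\D$. The limit \eqref{def-P} exists in $L^2$ for $s>1-L$, and
\[
\lim_{s\downarrow 1-L}(s-1+L)\,\mathcal P_X(s,z)=-L(1-L)\,M(U_zf)\quad\text{in $L^2$},
\]
where $M(f)=\sum_{n\ge0}\sigma_n^2(|a_n|^2-1)$. In particular, $M(U_zf)$ is almost surely equal to a non-constant tail variable of $X$.
\end{theorem}

\begin{remark}
Buckley \cite{Buckley} found that the variance of the number of zeros changes its order of growth at $L=1/2$. Buckley and Nishry \cite{BN} identified $M$ as the non-Gaussian limit of the normalized number of zeros when $L<1/2$. The existence of a non-trivial tail is implicit in their analysis, and Theorem~\ref{thm-fail} is its Patterson-Sullivan form. The main new results here are Theorems~\ref{thm-plane} and~\ref{thm-disc}.
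\end{remark}

\subsection{Adding and removing a zero}
On the disk we rely on an exact formula for the cost of one zero. Put $\hat f(z)=(1-|z|^2)^{L/2}f(z)$ and
\begin{equation}\label{def-Q}
Y(z)=|\hat f(z)|^2-1,\qquad Q_w=\int_\D k(z,w)\,Y(z)\,d\mu(z).
\end{equation}
The integral does not converge absolutely. It is defined as an $L^2$-limit in \S\ref{sec-int}.

\begin{proposition}\label{prop-palm}
Let $L>0$ and $\rho_w=e^{(L-1)Q_w}/\E e^{(L-1)Q_0}$. For every non-negative Borel function $\Psi$,
\begin{equation}\label{palm}
\E\sum_{w\in X}\Psi(w,f)=\int_\D\E\Big[|\hat f(w)|^2\,\rho_w(f)\,\Psi(w,b_wf)\Big]\,d\mu(w).
\end{equation}
\end{proposition}

\begin{remark}
The weight in \eqref{palm} is positive, so $X$ is insertion and deletion tolerant for every $L>0$. For $L=1$ this is a theorem of Holroyd and Soo \cite{HS}. Thus the planar zeros are rigid and have trivial tail, while for $L<1/2$ the hyperbolic zeros are tolerant and have non-trivial tail.
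\end{remark}

\subsection{Outline of the proofs of Theorems \ref{thm-plane} and \ref{thm-disc}}

{\flushleft\bf Step 1.} Under the shift $f\mapsto f+th$, a zero $w$ moves with velocity $-h(w)/f'(w)$. We multiply this velocity by a compactly supported radial weight. Then only finitely many zeros move, and a tail event is unaffected. The resulting variation of $f$ is a weighted interpolation sum, which converges to $h$ as the weight tends to $1$ (cf. Lemma~\ref{lem-interp}).

{\flushleft\bf Step 2.} We integrate by parts in the positions of the zeros (cf. Lemma~\ref{lem-ibp}). This is the analogue for $X$ of the integration by parts formulae for Gibbs measures \cite{AKR} and of the Ward identities for Coulomb gases \cite{AHM}. In the plane, the rigidity of the sum forces us to move the zeros in pairs.

{\flushleft\bf Step 3.} We remove the weight. In the plane, the relevant series converge absolutely. On the disk, the annulus $1-|w|^2\asymp\delta$ contributes about $\delta^{-1}$ error terms of size $\delta^{L/2}$, so absolute values suffice only for $L>2$. As in \cite{BQ}, a second moment estimate replaces the number of terms by its square root, and this gives the range $L>1$. The determinantal variance inequality of \cite{BQ} is not available, and Proposition~\ref{prop-var} takes its place.

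{\flushleft\bf Step 4.} In the limit, the law of $f$ conditioned on a tail event satisfies Stein's Gaussian integration by parts identity. Hence it is the unconditioned law (cf. Lemma~\ref{lem-stein}).

\subsection{Questions}
Our arguments do not decide Question~A for $1/2\le L<1$.

\begin{question*}
Is the tail $\sigma$-algebra trivial for $1/2\le L<1$? For $L<1/2$, is it generated by the variables $M(U_zf)$, $z\in\D$?
\end{question*}

\section{Preliminaries on Gaussian analytic functions}

This section applies to both geometries. Let $\HH$ be the Hilbert space with orthonormal basis $(e_n)$. Its reproducing kernel $K(z,w)$ is $e^{z\bar w}$ or $(1-z\bar w)^{-L}$. For a holomorphic function $h$, we denote by $a_j(h)$ its coefficient of $e_j$. We write $\partial,\db$ for the Wirtinger derivatives, so that $\db(1/z)=\partial\db\log|z|^2=\delta_0$ with respect to $dA$.

\subsection{The Kac-Rice formulae}
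Almost surely the zeros of $f$ are simple \cite{HKPV}. Let $p(w,v)$ be the density of $(f(w),f(v))$ at $(0,0)$ with respect to $dA\otimes dA$, and let $\E_{w,v}$ denote expectation given $f(w)=f(v)=0$. For non-negative Borel $\Psi$,
\begin{align}
\E\sum_{w\in X}\Psi(w,f)&=\int_\Omega\E\big[|f'(w)|^2\Psi(w,f)\,\big|\,f(w)=0\big]\frac{dA(w)}{K(w,w)},\label{KR1}\\
\E\sum_{w\ne v\in X}\Psi(w,v,f)&=\int_{\Omega^2}p(w,v)\,\E_{w,v}\big[|f'(w)f'(v)|^2\Psi(w,v,f)\big]\,dA(w)\,dA(v).\label{KR2}
\end{align}
These standard formulae follow from the area formula applied to $a_0$, respectively $(a_0,a_1)$, the other coefficients being frozen.

\subsection{A criterion for triviality}
Let $B$ be a tail set of configurations. For a holomorphic $h\not\equiv0$, let $F(h)=1$ if the zero set of $h$ lies in $B$, and $F(h)=0$ otherwise. We call $F$ a {\it tail indicator}. The only property we use is
\begin{equation}\label{tail-inv}
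F(qh)=F(h)\quad\text{if $q$ is holomorphic on $\Omega$ and has finitely many zeros.}
\end{equation}
A {\it test function of order $m$} is a smooth compactly supported function $\Phi$ of $(a_0,\dots,a_m)\in\C^{m+1}$. We write $\Phi_j=\partial\Phi/\partial a_j$ and $\Phi_{\bar j}=\partial\Phi/\partial\bar a_j$.

\begin{lemma}\label{lem-stein}
Let $F$ be a bounded real function of $f$ such that
\begin{equation}\label{stein}
\E[F\,\Phi_n]=\E[F\,\bar a_n\Phi]
\end{equation}
for all $n\le m$ and all test functions $\Phi$ of order $m$. Then $F$ is almost surely constant.
\end{lemma}

\begin{proof}
Let $F_m=\E[F\mid a_0,\dots,a_m]$. By \eqref{stein}, the integral of $F_m\,\partial_{a_n}(\Phi e^{-|a|^2})$ over $\C^{m+1}$ vanishes. So $\partial_{a_n}F_m=0$ in the sense of distributions for $n\le m$. Since $F_m$ is real, it is constant. Now let $m\to\infty$.
\end{proof}

\subsection{Interpolation from the zeros}
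Since $\db(1/f)=\sum_{w\in X}\delta_w/f'(w)$, we have
\begin{equation}\label{residue}
\sum_{w\in X}\frac{\psi(w)}{f'(w)}=-\int_\Omega\frac{\db\psi}{f}\,dA\qquad\text{for all }\psi\in C_c^\infty(\Omega).
\end{equation}
Fix $n\ge0$. For $0<\delta\le1/5$, define
\begin{equation}\label{def-u}
u_\delta(w)=\chi\Big(\frac{1-|w|^2}{\delta}\Big)e_n(w)\ \text{ on $\D$},\qquad
u_\delta(w)=\big(1-\chi(\delta|w|)\big)e_n(w)\ \text{ on $\C$}.
\end{equation}
Introduce the interpolation sums
\[
V_\delta(z)=\sum_{w\in X}\frac{u_\delta(w)}{f'(w)}\frac{f(z)}{z-w},\qquad
V^*_\delta(z)=-\sum_{w\in X}\overline{\Big(\frac{u_\delta(w)}{f'(w)}\Big)}\frac{zf(z)}{1-\bar wz},
\]
the second one on the disk only.

\begin{lemma}\label{lem-interp}
Let $\varepsilon_\delta=\int_\Omega|\db u_\delta|/|f|\,dA$. Then $\E\varepsilon_\delta\to0$ as $\delta\to0$, and $|\sum_{w\in X}u_\delta(w)/f'(w)|\le\varepsilon_\delta$. Moreover, for $j\le m$, both $|a_j(V_\delta-e_n)|$ and $|a_j(V_\delta^*)|$ are at most $C_m\,\varepsilon_\delta\max_{i\le m}|a_i|$.
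\end{lemma}

\begin{proof}
We have $\E|f(w)|^{-1}=\sqrt{\pi/K(w,w)}$. Hence $\E\varepsilon_\delta=O(\delta^{L/2})$ on the disk, and $\E\varepsilon_\delta$ decays faster than any power of $\delta$ in the plane. The second assertion follows from \eqref{residue}.

Let $|z|\le1/2$ and $z\notin X$. The function $w\mapsto u_\delta(w)/(f(w)(z-w))$ has compact support, so its $\db$-derivative has integral zero. This gives
\[
V_\delta(z)=e_n(z)-f(z)\int_\Omega\frac{\db u_\delta(w)}{f(w)(z-w)}\,dA(w).
\]
Since $\db u_\delta=0$ for $|w|\le3/4$, the integral is holomorphic in $z$ and at most $4\varepsilon_\delta$ in modulus. By \eqref{residue} with $\psi(w)=u_\delta(w)/(1-w\bar z)$, the holomorphic function $V_\delta^*/f$ is at most $\varepsilon_\delta$ in modulus for $|z|\le1/2$. Cauchy's estimates complete the proof.
\end{proof}

\section{Preliminaries on the hyperbolic case}

We use without comment that $\mu$ and $k$ are M\"obius invariant, that $U_w$ is unitary on $\HH$, and that
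\[
(U_wf)(0)=\hat f(w),\qquad |\widehat{U_wf}|=|\hat f|\circ b_w^{-1},\qquad \E[Y(x)Y(y)]=k(x,y)^L .
\]

\subsection{Integrals converging in the mean square}\label{sec-int}

\begin{lemma}\label{lem-I}
If $a>0$ and $s>\max(1/2,1-a)$, then
\[
I(s,a):=\int_{\D^2}(1-|x|^2)^s(1-|y|^2)^s\,k(x,y)^a\,d\mu(x)\,d\mu(y)<\infty .
\]
\end{lemma}

\begin{proof}
Expanding $|1-x\bar y|^{-2a}$ and integrating, we get
\[
I(s,a)=\sum_{n\ge0}\Big(\frac{\Gamma(n+a)}{\Gamma(a)\,n!}\,\mathrm B(n+1,s+a-1)\Big)^2 ,
\]
where $\mathrm B$ is the beta function. The $n$-th term is $O(n^{-2s})$.
\end{proof}

Let $\psi$ be locally integrable, with $|\psi(x)|\le C(1-|x|^2)^s$ near the boundary for some $s>\max(1/2,1-L)$. By Lemma~\ref{lem-I} and dominated convergence, the integrals of $\psi Y\,d\mu$ over a compact exhaustion of $\D$ converge in $L^2$, and the limit does not depend on the exhaustion. We denote it by $\int_\D\psi Y\,d\mu$. It lies in the second Wiener chaos, so all its moments are finite. In particular $Q_w$ is well defined, and $Q_w=Q_0\circ U_w$.

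We also need the field
\[
\EE(w)=\int_\D J(x,w)\,Y(x)\,d\mu(x),\qquad
J(x,w)=\frac{\partial_wk(x,w)}{1-k(x,w)}=\frac{1-|x|^2}{(x-w)(1-w\bar x)} .
\]
By M\"obius invariance, for each $w$ we have almost surely
\begin{equation}\label{E-cov}
(1-|w|^2)\,\EE(w)=\EE(0)\circ U_w .
\end{equation}

Let $Q^r_w$ and $\EE^r(w)$ be the integrals restricted to $|x|<r$. For $w$ in a compact set and $|x|$ close to $1$, all $w$-derivatives of $k$ and $J$ are $O(1-|x|^2)$. By Sobolev embedding, there is a deterministic sequence $r_i\uparrow1$ along which, almost surely, $Q^{r_i}$ converges in $C^1_{\mathrm{loc}}(\D)$ and $\EE^{r_i}$ converges locally uniformly. From now on, $Q$ and $\EE$ denote these limits. Since $\db_wJ(x,\cdot)=-\delta_x$, we have $\db\EE=-Y/(1-|w|^2)^2$. Therefore the function
\begin{equation}\label{def-R}
R(w)=\EE(w)-\frac{\bar w}{1-|w|^2}\qquad\text{satisfies}\qquad \db R=-|f|^2(1-|w|^2)^{L-2},
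\end{equation}
and it is smooth by Weyl's lemma.

\subsection{Proof of Proposition \ref{prop-palm}}
Let $\PP_w$ be the law of $f/b_w$ given $f(w)=0$. Under $\PP_0$, the coefficients $a_n$ are independent centred Gaussians with variances $\sigma_{n+1}^2/\sigma_n^2=(n+L)/(n+1)$. Their deviations from $1$ are square summable. By Kakutani's theorem,
\[
\frac{d\PP_0}{d\PP}=\mathrm{const}\cdot\exp\Big((L-1)\sum_{n\ge0}\frac{|a_n|^2-1}{n+L}\Big).
\]
Since $\sigma_n^2\,\mathrm B(n+1,L)=1/(n+L)$, the series equals $Q_0$. So $d\PP_0/d\PP=\rho_0$. The formula also shows that $\rho_0\in L^{1+\epsilon}(\PP)$ for some $\epsilon>0$.

The identity $U_w(b_wg)=z\,U_wg$ gives $d\PP_w/d\PP=\rho_0\circ U_w=\rho_w$. Finally, $(b_wg)'(w)=g(w)/(1-|w|^2)$, so \eqref{KR1} becomes \eqref{palm}. \qed

\begin{lemma}\label{lem-score}
For $\mu\otimes\PP$-almost every $(w,g)$, the derivative $\partial_wQ_w$ computed for the function $g$ equals $\EE(w)$ computed for the function $b_wg$.
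\end{lemma}

\begin{proof}
Let $f=b_wg$. Then $|\hat f|^2=(1-k)|\hat g|^2$, where $k=k(\cdot,w)$, and so
\[
(\partial_wk)\,(|\hat g|^2-1)=J\,(|\hat f|^2-1)+kJ .
\]
Integrate over $|x|<r_i$ and let $i\to\infty$. By \eqref{palm}, for almost every $(w,g)$ the function $b_wg$ lies in the set of full measure on which $\EE^{r_i}$ converges. It remains to check that $\int_\D kJ\,d\mu=0$. By invariance we may take $w=0$, and then the integral is $\int_\D x^{-1}dA(x)=0$.
\end{proof}

\section{The zero-one law on the disk}

\subsection{Outline of this section}
Theorem~\ref{thm-disc} will follow from the next two statements. Set $\A_\delta=\{w:\delta\le1-|w|^2\le2\delta\}$, so that $\mu(\A_\delta)=1/(2\delta)$.

\begin{lemma}\label{lem-ibp}
Let $F$ be a tail indicator and $\Phi$ a test function of order $m$. Then
\begin{equation}\label{ibp}
\E\Big[F\sum_{j\le m}\Big(\Phi_j\,a_j(V_\delta)+\Phi_{\bar j}\,\overline{a_j(V^*_\delta)}\Big)\Big]=\E[F\,\Phi\,W_\delta],
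\end{equation}
where
\begin{equation}\label{def-W}
W_\delta=(L-1)\int_\D u_\delta\,\bar f\,(1-|w|^2)^{L-2}dA-\int_{\A_\delta}\frac{\db\partial u_\delta+(L-1)R\,\db u_\delta}{f}\,dA .
\end{equation}
\end{lemma}

\begin{proposition}\label{prop-var}
Let $L>1$ and $1<p\le2$. Let $\Xi\in L^p(\PP)$ satisfy, for some integer $\ell$ and all real $\theta,\tau$,
\begin{equation}\label{charge}
\Xi\big(e^{i\theta}f(e^{i\tau}\cdot)\big)=e^{-i\theta+i\ell\tau}\,\Xi(f)\quad\text{almost surely}.
\end{equation}
Then there is a constant $C$ such that, for all $\delta\le1/5$ and all deterministic $\alpha$ with $|\alpha|\le1$,
\[
\E\Big|\int_{\A_\delta}\alpha(w)\,\Xi(U_wf)\,d\mu(w)\Big|\le C\,\delta^{-1/p}\log\frac1\delta .
\]
\end{proposition}

\subsection{Proof of Lemma \ref{lem-ibp}}
Write $u=u_\delta$. Apply \eqref{palm} to
\[
\Psi(w,f)=-F(f)\,\frac{u(w)}{f'(w)}\,\big[\partial_w\Phi(b_wg)\big]_{g=f/b_w},
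\]
where $g$ is held fixed during the differentiation. For $f=b_wg$ we have
\[
g\,\partial_wb_w=-\frac{f}{z-w},\qquad g\,\db_wb_w=\frac{zf}{1-\bar wz}.
\]
By the chain rule, $\E\sum_{w\in X}\Psi(w,f)$ is the left-hand side of \eqref{ibp}. By \eqref{palm} and \eqref{tail-inv}, it also equals
\[
-\E\Big[F(g)\int_\D\overline{g(w)}\,u(w)\,(1-|w|^2)^{L-1}\rho_w(g)\;\partial_w\Phi(b_wg)\,dA(w)\Big],
\]
where $g$ has law $\PP$. Here and below, the integrals converge absolutely by H\"older's inequality. Indeed, $\rho_w$ is bounded in $L^{1+\epsilon}(\PP)$, and the other factors have all moments, uniformly on the support of $u$.

The factor $F(g)$ does not depend on $w$, and $\partial_w\overline{g(w)}=0$. Integrating by parts in $w$, we obtain
\begin{multline*}
\E\Big[F(g)\int_\D\overline{g(w)}\,(1-|w|^2)^{L-1}\rho_w(g)\,\Phi(b_wg)\\
\times\Big(\partial u+(L-1)\,u\,\Big(\partial_wQ_w-\frac{\bar w}{1-|w|^2}\Big)\Big)dA(w)\Big].
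\end{multline*}
By Lemma~\ref{lem-score} and \eqref{palm}, read from right to left, this is
\[
\E\Big[F\,\Phi\sum_{w\in X}\frac{\partial u(w)+(L-1)\,u(w)R(w)}{f'(w)}\Big].
\]
By \eqref{residue} and \eqref{def-R}, the last sum equals $W_\delta$, because $u$ is holomorphic outside $\A_\delta$. \qed

\subsection{Proof of Proposition \ref{prop-var}}
Denote the integral by $S(\Xi)$. We first prove that
\begin{equation}\label{L2-bound}
\|S(\Xi)\|_2\le C\,\delta^{-1/2}\log(1/\delta)\,\|\Xi\|_2 ,
\end{equation}
with $C$ independent of $\Xi$. The argument is a form of the majorization principle of Herz \cite{Herz}. See \cite{BSV} for a related bound on trees.

By the Wiener-It\^o decomposition \cite{Janson}, $L^2(\PP)$ embeds isometrically into the orthogonal sum of the spaces $\HH^{\otimes i}\otimes\overline{\HH}^{\otimes j}$, $i,j\ge0$. Composition with $U_w$ acts by $U_w^{-1}$ on every factor. Since $L>1$, the space $\HH$ is a weighted Bergman space:
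\begin{equation}\label{bergman}
\|h\|_\HH^2=(L-1)\int_\D|\hat h|^2\,d\mu .
\end{equation}
Consequently $\Xi$ is represented, linearly and isometrically, by a family of functions $\xi_{ij}\in L^2(\D^{i+j},\mu^{\otimes(i+j)})$. The functions representing $\Xi\circ U_w$ have moduli $|\xi_{ij}(b_w(x_1),\dots,b_w(x_{i+j}))|$. By \eqref{charge} we have $\E\Xi=0$, so $\xi_{00}=0$. Define $\kappa\ge0$ by
\[
\kappa(x)^2=\sum_{i+j\ge1}\int|\xi_{ij}(x,x_2,\dots,x_{i+j})|^2\,d\mu(x_2)\cdots d\mu(x_{i+j}).
\]
Then $\int\kappa^2d\mu=\|\Xi\|_2^2$, and $\kappa$ is radial by \eqref{charge}. Minkowski's inequality in the variables $i,j,x_2,x_3,\dots$ gives
\[
\|S(\Xi)\|_2^2\le\int_\D\Big(\int_{\A_\delta}\kappa(b_w(x))\,d\mu(w)\Big)^2d\mu(x).
\]
Since $\kappa$ is radial, the involution $y=-b_x(w)$ turns the inner integral into
\[
(T_\delta\kappa)(x):=\int_{\delta\le k(x,y)\le2\delta}\kappa(y)\,d\mu(y).
\]
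The kernel of $T_\delta$ is symmetric. For $\psi(x)=(1-|x|^2)^{1/2}$ we have
\[
(T_\delta\psi)(x)=\psi(x)\int_{\A_\delta}\frac{(1-|w|^2)^{1/2}}{|1-\bar xw|}\,d\mu(w)\le C\,\delta^{-1/2}\log(1/\delta)\,\psi(x).
\]
Schur's test now yields \eqref{L2-bound}.

For general $p$, let $\Xi'=\Xi\,\mathbf 1(|\Xi|\le t)$ and $\Xi''=\Xi-\Xi'$. The function $\Xi'$ satisfies \eqref{charge}, and $\|\Xi'\|_2\le Ct^{1-p/2}$, $\|\Xi''\|_1\le Ct^{1-p}$. Hence
\[
\E|S(\Xi)|\le C\,t^{1-p/2}\,\delta^{-1/2}\log(1/\delta)+C\,t^{1-p}\,\delta^{-1}.
\]
It remains to take $t=\delta^{-1/p}$. \qed

\subsection{Proof of Theorem \ref{thm-disc}}
Fix $n\le m$ and let $\delta\to0$ in \eqref{ibp}. The coefficients $a_0,\dots,a_m$ are bounded on the support of $\Phi$. So by Lemma~\ref{lem-interp}, the left-hand side tends to $\E[F\Phi_n]$.

The weight in \eqref{def-u} is radial. Hence the first term in \eqref{def-W} equals
\[
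\bar a_n\,(L-1)\int_\D\chi\Big(\frac{1-|w|^2}{\delta}\Big)|e_n(w)|^2(1-|w|^2)^{L-2}dA(w),
\]
which tends to $\bar a_n$ in $L^1$ by \eqref{bergman}.

For the second term, put $\Xi_1=1/f(0)$ and $\Xi_2=\EE(0)/f(0)$. They satisfy \eqref{charge} with $\ell=0$ and $\ell=1$ respectively, and they belong to $L^p(\PP)$ for every $p<2$. By \eqref{E-cov},
\[
\frac1{f(w)}=(1-|w|^2)^{L/2}\,\Xi_1(U_wf),\qquad \frac{\EE(w)}{f(w)}=(1-|w|^2)^{L/2-1}\,\Xi_2(U_wf).
\]
On $\A_\delta$ we have $|\db u_\delta|\le C\delta^{-1}$, $|\db\partial u_\delta|\le C\delta^{-2}$ and $dA\asymp\delta^2d\mu$. So the second term in \eqref{def-W} has the form
\[
\delta^{L/2}\int_{\A_\delta}\big(\alpha_1(w)\,\Xi_1(U_wf)+\alpha_2(w)\,\Xi_2(U_wf)\big)\,d\mu(w),
\]
where $\alpha_1,\alpha_2$ are deterministic and bounded uniformly in $\delta$. Since $L>1$, we may choose $p\in(1,2)$ with $1/p<L/2$. By Proposition~\ref{prop-var}, this term tends to $0$ in $L^1$.

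Thus every tail indicator satisfies \eqref{stein}, and Lemma~\ref{lem-stein} completes the proof. \qed

\section{The zero-one law in the plane}

\subsection{Moving two zeros with a fixed sum}
Throughout this section,
\[
w=c+y,\qquad v=c-y,\qquad q(z)=(z-w)(z-v),\qquad g=f/q .
\]
Here $p(w,v)=e^{-|w|^2-|v|^2}/(1-e^{-|w-v|^2})$. The following lemma replaces Proposition~\ref{prop-palm}.

\begin{lemma}\label{lem-two}
There are finite measures $\nu_c$ on the space of entire functions, independent of $y$, and functions $\Lambda_{c,y}(g)>0$, smooth in $y$, such that
\begin{equation}\label{two}
|w-v|^2\,p(w,v)\,\E_{w,v}\Psi(f/q)=\int\Psi(g)\,\Lambda_{c,y}(g)\,d\nu_c(g)
\end{equation}
for all $y\ne0$ and all non-negative Borel $\Psi$. Moreover, $\Theta=\partial_y\log\Lambda_{c,y}(g)$ satisfies
\begin{equation}\label{theta}
\big(\E_{w,v}|\Theta|^2\big)^{1/2}\le C\,|w-v|\,e^{|w-v|^2/4}.
\end{equation}
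\end{lemma}

\begin{proof}
The map $f\mapsto e^{-\bar cz-|c|^2/2}f(z+c)$ preserves the law of $f$, and $p(w,v)=e^{-2|c|^2}p(y,-y)$. So we may assume $c=0$. Put $t=y^2$, so that $q=z^2-t$.

Write $h=r+z^2Sh$ with $\deg r\le1$. Then $Se_{j+2}=e_j/\sqrt{(j+1)(j+2)}$. Thus $S$ has Hilbert-Schmidt norm $1$ on $\HH$, and $\|S^j\|=1/\sqrt{(2j)!}$. In particular $S$ is quasi-nilpotent, so $1-tS$ is invertible and has Carleman-Fredholm determinant $1$. The change of variables formula for invertible Hilbert-Schmidt perturbations of the identity (Ramer \cite{Ramer}; see also \cite[Ch.~6]{Bog}) gives
\begin{equation}\label{ramer}
\E\Psi(f)=\E\Big[\Psi\big((1-tS)f\big)\exp\big(2\,\mathrm{Re}\,t\langle Sf,f\rangle-|t|^2\|Sf\|_\HH^2\big)\Big].
\end{equation}
Here $\langle h,h'\rangle$ denotes the series $\sum_ja_j(h)\overline{a_j(h')}$. For $\langle Sf,f\rangle$, its partial sums form an $L^2$-bounded martingale.

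We have $(1-tS)(r+z^2g)=r+qg$. So \eqref{ramer} gives the joint law of the remainder $r$ and the quotient $g$ in the division of $f$ by $q$. The condition $f(\pm y)=0$ means that $r=0$, and the density of the two coefficients of $r$ at zero is $|2y|^2p(y,-y)$. Setting $r=0$, we obtain \eqref{two}, where $\nu_0$ is the law of $Sf$ and
\[
\Lambda_{0,y}(g)=\exp\big(2\,\mathrm{Re}\,t\langle g,z^2g\rangle-|t|^2\|g\|_\HH^2\big).
\]
The evaluation at $r=0$ is legitimate: the density in \eqref{ramer} is continuous in $r$, and the Gaussian conditional laws of $g$ are continuous in $r$ in total variation.

Differentiating, we find $\Theta=2y\langle g,qg\rangle=2y\langle Tf,f\rangle$, where $f=qg$ and $T=S(1-tS)^{-1}$. By the Cauchy-Schwarz inequality,
\[
\|T\|_{HS}\le\sum_{j\ge0}\frac{|y|^{2j}}{\sqrt{(2j)!}}\le\sqrt2\,e^{|y|^2}.
\]
Given $f(\pm y)=0$, the covariance operator of $f$ is an orthogonal projection $\Pi$ of corank $2$. Let $P_N$ be the projection onto the span of $e_0,\dots,e_N$. The $N$-th partial sum of $\langle Tf,f\rangle$ has conditional variance at most $\|T\|_{HS}^2$. Since $T$ is strictly triangular, its conditional mean is $\mathrm{tr}(P_NT\Pi)=-\mathrm{tr}(P_NT(1-\Pi))$, which is at most $2\|T\|$ in modulus. Fatou's lemma gives \eqref{theta}.
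\end{proof}

\begin{lemma}\label{lem-dom}
For every compact $D\subset\C$ and all $m,n$,
\[
\E\sum_{\substack{w\ne v\in X\\ v\in D}}\frac{(1+|w|)^{n+1}}{|f'(w)|}\Big(1+\Big|\frac{g'(v)}{g(v)}\Big|+|\Theta|+\max_{j\le m}|a_j(g)|\Big)<\infty .
\]
\end{lemma}

\begin{proof}
Use \eqref{KR2} and $|f'(v)|=|w-v||g(v)|$. For $v\in D$ we have $|w-v|^2p(w,v)\le C(1+|w|)^2e^{-|w|^2}$. Under $\E_{w,v}$, the variable $f'(w)$ is a centred Gaussian of variance at most $e^{|w|^2}$.

The variables $g(v)$, $g'(v)$ and $a_j(g)$, $j\le m$, are centred Gaussians with bounded variances. To see this, apply Cauchy's formula on a circle of bounded radius about $0$ which surrounds $D$ and stays at distance at least $1$ from $w$ and $v$. By H\"older's inequality and \eqref{theta}, the integrand in \eqref{KR2} is at most
\[
C(1+|w|)^{n+4}\exp\big(-|w|^2/2+|w-v|^2/4\big),
\]
which is integrable over $\C\times D$.
\end{proof}

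\subsection{Proof of Theorem \ref{thm-plane}}
Fix $n$ and $\eta\in C_c^\infty(\C)$, and put $N=\sum_{v\in X}\eta(v)$.

{\flushleft\it Claim I.} There is $W\in L^1(\PP)$ such that
\begin{equation}\label{claim1}
\E[F\,N\,\Phi_n]=\E[F\,\Phi\,W]
\end{equation}
for every tail indicator $F$ and every test function $\Phi$ of order $m\ge n$.

\smallskip
By \eqref{KR2} and \eqref{two},
\begin{equation}\label{palm2}
\E\sum_{w\ne v\in X}\Psi(w,v,f)=\int_{\C^2}\!\int\big|(w-v)g(w)g(v)\big|^2\,\Psi(w,v,qg)\,\Lambda_{c,y}\,d\nu_c(g)\,dA(w)\,dA(v).
\end{equation}
With $u=u_\delta$ as in \eqref{def-u}, take
\[
\Psi(w,v,f)=-F(f)\,\frac{\eta(v)\,u(w)}{f'(w)}\;\partial_y\Phi(qg),
\]
where $c$ and $g$ are held fixed during the differentiation. All the sums and integrals below converge absolutely by Lemma~\ref{lem-dom}. The function $qg$ is holomorphic in $y$, and
\[
-\partial_y(qg)=(w-v)\,g=\frac{f}{z-w}-\frac{f}{z-v}.
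\]
So the left-hand side of \eqref{palm2} is $\E[F\sum_{j\le m}\Phi_j\,a_j(\widetilde V_\delta)]$, where
\[
\widetilde V_\delta(z)=N\,V_\delta(z)-\Big(\sum_{w\in X}\frac{u(w)}{f'(w)}\Big)\sum_{v\in X}\eta(v)\frac{f(z)}{z-v}.
\]
Since $f'(w)=(w-v)g(w)$, by \eqref{tail-inv} the integrand on the right-hand side is
\[
-F(g)\;\overline{(w-v)g(w)g(v)}\;\eta(v)\,u(w)\,g(v)\,\Lambda_{c,y}(g)\;\partial_y\Phi(qg).
\]
Integrate by parts in $y$ for fixed $c$ and $g$. The conjugated factor is annihilated by $\partial_y$. Using \eqref{palm2} again, we get $\E[F\Phi\widetilde W_\delta]$, where
\[
\widetilde W_\delta=\sum_{w\ne v\in X}\frac{1}{f'(w)}\Big(\eta(v)\,\partial u(w)-\partial\eta(v)\,u(w)+\eta(v)\,u(w)\Big(\Theta-\frac{g'(v)}{g(v)}\Big)\Big).
\]

Now let $\delta\to0$. We have $|u|+|\partial u|\le C(1+|w|)^n$. By Lemma~\ref{lem-dom} and dominated convergence, $\widetilde W_\delta$ converges in $L^1$ to a limit $W$, which depends neither on $F$ nor on $\Phi$. In the same way, $a_j(\widetilde V_\delta)$ converges in $L^1$. By Lemma~\ref{lem-interp}, its limit is $Na_j(e_n)$. This proves Claim I.

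{\flushleft\it Claim II.} We have $W=\bar a_nN-N'$, where $N'=\int_\C(\partial\db\eta)\,e_n/f\,dA$.

\smallskip
Indeed, $N=\int_\C(\partial\db\eta)\log|f|^2dA$, and its weak derivative with respect to $a_n$ is $N'\in L^1(\PP)$. Gaussian integration by parts gives $\E[N\Phi_n]=\E[\Phi(\bar a_nN-N')]$. Compare this with \eqref{claim1} for $F\equiv1$. Since test functions separate $L^1(\PP)$, Claim II follows.

\smallskip
Finally, assume $\int\eta\,dA=1$ and replace $\eta$ by $\eta_\lambda=\lambda^{-2}\eta(\cdot/\lambda)$. Then
\[
N=1+\int_\C(\partial\db\eta_\lambda)\log\big(|f(z)|^2e^{-|z|^2}\big)\,dA(z).
\]
The law of the logarithm does not depend on $z$, so $\|N-1\|_2=O(\lambda^{-2})$. Moreover,
\[
\E|N'|\le C\lambda^{-4}\int_\C|e_n(z)|\,e^{-|z|^2/2}\,dA(z)\longrightarrow0\quad\text{as }\lambda\to\infty .
\]
Letting $\lambda\to\infty$ in \eqref{claim1}, we obtain \eqref{stein}. Lemma~\ref{lem-stein} completes the proof. \qed

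\section{Failure of the zero-one law}

\begin{proof}[Proof of Theorem \ref{thm-fail}]
By invariance we may take $z=0$. Write $k=1-|w|^2$ and $\widetilde\Delta=k^2\partial\db$. Let $G=\log|\hat f|^2-\E\log|\hat f|^2$. The expansion of the logarithm in Laguerre polynomials gives $G=Y+Y_1$, where the fields $Y$ and $Y_1$ are uncorrelated and
\[
\E[Y_1(x)Y_1(y)]=\sum_{j\ge2}\frac{k(x,y)^{jL}}{j^2}\le k(x,y)^{2L}
\]
(cf. \cite[\S3.5]{HKPV}). Since the counting measure of $X$ is $\partial\db\log|f|^2\,dA$,
\[
\Sigma_\delta-\E\Sigma_\delta=\int_\D\widetilde\Delta\big(\chi(k/\delta)\,k^s\big)\,G\,d\mu .
\]
The factor in front of $G$ is $O(k^s)$, uniformly in $\delta$, and it converges pointwise to $\widetilde\Delta k^s=s(s-1)k^s-s^2k^{s+1}$. For $s>1-L>1/2$, Lemma~\ref{lem-I} therefore shows that the limit \eqref{def-P} exists in $L^2$, and
\begin{equation}\label{P-split}
\mathcal P_X(s,0)=s(s-1)\int_\D k^sY\,d\mu+s(s-1)\int_\D k^sY_1\,d\mu-s^2\int_\D k^{s+1}G\,d\mu .
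\end{equation}

As $s\downarrow1-L$, the last two terms stay bounded in $L^2$, because $I(1-L,2L)$ and $I(2-L,L)$ are finite. For the first term, put $\epsilon=s-1+L$. Then
\[
\epsilon\int_\D k^sY\,d\mu=\sum_{n\ge0}\epsilon\,\mathrm B(n+1,\epsilon)\,\sigma_n^2(|a_n|^2-1),\qquad
\epsilon\,\mathrm B(n+1,\epsilon)=\prod_{j=1}^n\Big(1+\frac\epsilon j\Big)^{-1}.
\]
The product increases to $1$ as $\epsilon\downarrow0$. Since $\sigma_n^2\asymp(n+1)^{L-1}$ and $L<1/2$, we have $\sum_n\sigma_n^4<\infty$. So the series tends to $M(f)$ in $L^2$, and \eqref{P-split} gives the stated limit.

For a compact set $D$, the contribution of $X\cap D$ to $\mathcal P_X(s,0)$ stays bounded as $s\downarrow1-L$. Hence $M(f)$ is almost surely equal to a function of $X\setminus D$. Taking the upper limit of these functions along a compact exhaustion, we obtain a tail variable almost surely equal to $M(f)$. Its variance is $\sum_n\sigma_n^4>0$.
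\end{proof}

\end{document}
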